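\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rank{\operatorname{rank}}
\def\codim{\operatorname{codim}}
\def\eps{\varepsilon}

\begin{document}

\title[Length 4 progressions by an extremal argument]{Progressions of length 4 in finite field geometries: an extremal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \geq 5$ be prime. Green and Tao proved that a set of density $\alpha$ in $\F_p^n$ contains a proportion at least $\alpha^4-\eps$ of the 4-term progressions in some affine subspace of codimension $O_p(\eps^{-2^{20}})$. We give a short proof, with a slightly better exponent. In place of their two nested iterations we maximise one functional, and the maximiser has all the required properties at once. As in the original, the inverse theorem for the $U^3$ norm is quoted. Everything else is proved in full.
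\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's theorem has a much-studied analogue in vector spaces over a fixed prime field $F=\F_p$. Put $N := |F^n|$, and for $3 \leq k \leq p$ let $r_k(F^n)$ be the greatest size of a subset of $F^n$ all of whose $k$-term arithmetic progressions are constant. Then $r_k(F^n) = o(N)$, and one would like to know the rate of decay. The following results form the background to this paper.
\begin{enumerate}
\item Ellenberg and Gijswijt \cite{eg} proved that $r_3(F^n) \ll N^{1-c_F}$.
\item Green and Tao \cite{gt-inverse} proved an inverse theorem for the Gowers $U^3$ norm, and deduced that $r_4(F^n) \ll N(\log\log N)^{-c_F}$.
\item In \cite{gt-Ia}, repairing a gap in \cite{gt-I}, they obtained $r_4(F^n) \ll_F N(\log N)^{-2^{-22}}$.
\item Prendiville \cite{prendiville} obtained bounds of the shape $N(\log N)^{-c_F}$ for all patterns $x,\ x+c_1h,\ x+c_2h,\ x+c_3h$.
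\end{enumerate}

The bound (3) comes from a stronger counting statement, \cite[Theorem 1.1]{gt-Ia}. Our aim is to give a simpler proof of that statement. If $W$ is an affine subspace of $F^n$, we write $\dot W$ for the linear subspace of which it is a coset.

\begin{theorem}\label{main}
Let $F=\F_p$ with $p \geq 5$, let $0<\alpha,\eps \leq 1$, and suppose that $A \subseteq F^n$ has density at least $\alpha$. Then some affine subspace $W \subseteq F^n$ of codimension at most $C_F\eps^{-2^{18}-2}$ satisfies
\[ |\{(x,h) \in W \times \dot W : x,x+h,x+2h,x+3h \in A\}| \geq (\alpha^4-\eps)|W|^2. \]
Here $C_F$ depends on $F$ alone.
\end{theorem}

The codimension in \cite{gt-Ia} is $C_F\eps^{-2^{20}}$, so Theorem \ref{main} contains the result proved there. Lower bounds of the form $\alpha^4-\eps$ originate in the ergodic-theoretic work of Bergelson, Host and Kra \cite{bhk}. A qualitative finite field version, due to Green and Tao, appears in \cite{montreal}. The bound for $r_4$ follows in the usual way.

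\begin{corollary}
If $F = \F_p$ with $p \geq 5$, then $r_4(F^n) \ll_F N(\log N)^{-2^{-21}}$.
\end{corollary}

\begin{proof}
Suppose that $A$ has density $\alpha>0$ and contains only constant 4-term progressions. Take $\eps=\alpha^4/2$ in Theorem \ref{main}. The count there is at most $|W|$, so $|W| \leq 2\alpha^{-4}$. Hence $n = \dim W+\codim W \ll_F \alpha^{-2^{21}}$.
\end{proof}

\section{Notation and a plan of the proof}

From now on $F=\F_p$ with $p \geq 5$ is fixed, and implied constants may depend on it.

We keep the overall plan of \cite{gt-Ia}. One finds a subspace on which $A$ is still dense and $1_A$ is close in $U^3$ to a function of a few quadratics of high rank. One then shows that such a function has many progressions. The difficulty is to have the approximation and the high rank simultaneously, since arranging either may destroy the other. In \cite{gt-Ia} this is overcome by running a rank reduction loop inside each step of an energy increment iteration. The iteration carries a partition of $F^n$ into subspaces with a quadratic factor on each, sorts the cells into regular and irregular ones, and ends by selecting a dense regular cell.

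None of this is needed here. We give each approximation, on each affine subspace, a score which rewards density and charges for $L^2$ error, for the number of quadratics and for codimension. The charges are set so that one quadratic costs more than the codimension needed to make a low-rank quadratic constant, but much less than the gain offered by the inverse theorem. An approximation with the highest score therefore has both high rank and small error in $U^3$. We never have to follow the rank, the density or the uniformity through a passage to a subspace.

In \S\ref{norm-sec} we recall the two standard facts about Gowers norms that we use. The extremal argument is in \S\ref{kvn-sec}. In \S\ref{rank-sec} we count progressions and finish the proof. There, a single equidistribution estimate for three points replaces the two counting lemmas of \cite[\S 5]{gt-Ia}.

Several ideas are borrowed. The closest precedent for \S\ref{kvn-sec} is Green and Tao's work on the integers \cite[\S 3]{gt-III}, where an iteration lowers either an $L^2$ error or a quadratic dimension at each step. Improving an approximant by adding a small multiple of a test function and truncating is a known device; see \cite{ttv}. Optimising a penalised functional instead of iterating is also familiar, for instance from the proof of Marton's conjecture \cite{ggmt}. The positivity in \eqref{positive} goes back to \cite{bhk}, and is used in this form in \cite{gt-III}. Our contribution is the score \eqref{score}, and the observation that the whole regularity statement can be read off from its maximiser.

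\emph{Notation.} We write $\E_W f = \E_{x \in W}f(x)$ for the mean of $f$ on $W$, and $e_F(t) := e^{2\pi i t/p}$. Codimension is measured in $F^n$ unless we say otherwise. A \emph{quadratic} on an affine space $W$ is a function $\phi : W \to F$ given in affine coordinates by a polynomial of degree at most 2. The expression
\[ B_\phi(h,k) := \phi(x+h+k)-\phi(x+h)-\phi(x+k)+\phi(x) \]
is then independent of $x \in W$, and is a symmetric bilinear form on $\dot W$. The \emph{rank} of $\phi$ is the codimension in $\dot W$ of $\ker B_\phi := \{k : B_\phi(\cdot,k)=0\}$. A \emph{quadratic map} $\Phi : W \to F^d$ is a $d$-tuple of quadratics, where $d=0$ is allowed. It has \emph{rank at least $r$} if $\rank(\xi\cdot\Phi) \geq r$ for every non-zero $\xi \in F^d$.

\section{Progressions and the Gowers norms}\label{norm-sec}

Let $W$ be an affine space. For $f : W \to \C$ and $k \in \dot W$ put $\Delta_kf(x) := f(x+k)\overline{f(x)}$. The Gowers norms are defined by
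\[ \|f\|_{U^1(W)} := |\E_Wf|, \qquad \|f\|_{U^s(W)}^{2^s} := \E_{k \in \dot W}\|\Delta_kf\|_{U^{s-1}(W)}^{2^{s-1}} \quad (s \geq 2). \]
The following inequality is due to Gowers \cite{gowers}. We include the usual proof.

\begin{lemma}[Generalised von Neumann]\label{gvn}
Let $s \geq 1$, let $a_0,\dots,a_s \in F$ be distinct, and let $f_0,\dots,f_s : W \to \C$ satisfy $|f_j| \leq 1$. Then
\[ \Big|\E_{x \in W,\,h \in \dot W}\prod_{j=0}^s f_j(x+a_jh)\Big| \leq \min_j \|f_j\|_{U^s(W)}. \]
\end{lemma}

\begin{proof}
By symmetry it is enough to obtain the bound $\|f_0\|_{U^s(W)}$. For $s=1$ this holds because the two points are independent and uniform on $W$. For $s \geq 2$, replace $x$ by $x-a_sh$ to arrange that $a_s=0$, and so $a_0 \neq 0$. By Cauchy--Schwarz in $x$, induction and H\"older's inequality, the square of the left-hand side is at most
\[ \E_k\E_{x,h}\prod_{j<s}\Delta_{a_jk}f_j(x+a_jh) \leq \E_k\|\Delta_{a_0k}f_0\|_{U^{s-1}(W)} \leq \|f_0\|_{U^s(W)}^2. \qedhere \]
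\end{proof}

Define
\[ T_W(f) := \E_{x \in W,\,h \in \dot W}f(x)f(x+h)f(x+2h)f(x+3h). \]
For $f,g : W \to [0,1]$, the case $s=3$ of the lemma gives
\begin{equation}\label{control}
|\E_Wf-\E_Wg| \leq \|f-g\|_{U^3(W)}, \qquad |T_W(f)-T_W(g)| \leq 4\|f-g\|_{U^3(W)}.
\end{equation}
For the first bound take three of the functions to be 1. For the second, change $f$ to $g$ in one position at a time.

The one result that we quote is the inverse theorem \cite[Theorem 2.3]{gt-inverse}, which is also taken as known in \cite{gt-Ia}. It is written out in \cite{gt-inverse} for $p=5$. The statement for affine spaces and all $p \geq 5$ is recorded as \cite[Theorem 5.2]{gt-I}, and is unaffected by the gap in that paper.

\begin{theorem}[Inverse theorem for $U^3$]\label{inverse}
There is a constant $C_0 = C_0(F) \geq 1$ for which the following holds. Let $0<\eta \leq \frac12$ and put $K := C_0\eta^{-2^{16}}$. Suppose that $f : W \to \C$ satisfies $|f| \leq 1$ and $\|f\|_{U^3(W)} \geq \eta$. Then $W$ can be partitioned into parallel affine subspaces $V$ of codimension at most $K$ in $W$, each carrying a quadratic $\phi_V$, so that
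\[ \E_V\big|\E_{x \in V}f(x)e_F(-\phi_V(x))\big| \geq 1/K. \]
\end{theorem}

\section{Extremal quadratic approximations}\label{kvn-sec}

We now prove our substitute for \cite[Theorem 4.10]{gt-Ia}.

\begin{theorem}[Local Koopman--von Neumann]\label{kvn}
Let $f : F^n \to [0,1]$ have mean at least $\alpha>0$. Let $\eta$ and $K$ be as in Theorem \ref{inverse}, put $D := 3K^2/\eta$, and let $r \geq K$. Then there are an affine subspace $W$ of codimension at most $D(r+1)$, a quadratic map $\Phi : W \to F^d$ with $d \leq D$, and a function $G : F^d \to [0,1]$ such that
\begin{enumerate}
\item[(i)] $\E_Wf \geq \alpha-\eta$;
\item[(ii)] $\Phi$ has rank at least $r$;
\item[(iii)] $\|f-G\circ\Phi\|_{U^3(W)} \leq \eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider all triples $(W,\Phi,G)$ in which $W \subseteq F^n$ is an affine subspace, $\Phi : W \to F^d$ is a quadratic map for some $d \geq 0$, and $G : F^d \to [0,1]$. Writing $g := G\circ\Phi$, give such a triple the \emph{score}
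\begin{equation}\label{score}
S := \E_W\big(f-\eta(f-g)^2\big)-\frac1D\Big(d+\frac{\codim W}{r+1}\Big).
\end{equation}
The triple with $W=F^n$, $d=0$ and $G=0$ scores at least $(1-\eta)\alpha>0$. Any triple with positive score has $d \leq D$ and $\codim W \leq D(r+1)$. This leaves finitely many pairs $(W,\Phi)$, and $S$ is continuous in $G$, so some triple has maximal score. Fix one. It obeys the stated bounds on $d$ and $\codim W$, and (i) holds because $\E_Wf \geq S \geq (1-\eta)\alpha$.

Both (ii) and (iii) come from one comparison. Suppose that $W$ is partitioned into affine subspaces $V$ of codimension at most $m$ in $W$. Suppose also that $g' : W \to \R$ is, on each cell $V$, a function of $d'$ quadratics, where the function and the quadratics may vary with $V$. We claim that
\begin{equation}\label{compare}
\eta\,\E_W\big((f-g)^2-(f-g')^2\big) \leq \frac1D\Big(d'-d+\frac{m}{r+1}\Big).
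\end{equation}
Truncating $g'$ to $[0,1]$ preserves the hypothesis and does not increase $|f-g'|$ at any point, so we may assume that $0 \leq g' \leq 1$. Each cell then supplies a competing triple, whence
\[ \E_V\big(f-\eta(f-g')^2\big)-\frac1D\Big(d'+\frac{\codim W+m}{r+1}\Big) \leq S. \]
Averaging over the cells with weights $|V|/|W|$ gives \eqref{compare}.

To prove (ii), let $\xi \in F^d$ be non-zero and let $\rho$ be the rank of $\phi := \xi\cdot\Phi$. On each coset of $\ker B_\phi$ in $W$ the function $\phi$ is affine-linear. Cutting these cosets into level sets of $\phi$ therefore partitions $W$ into affine subspaces of codimension at most $\rho+1$ in $W$. On each of them $\xi\cdot\Phi$ is constant, so one coordinate of $\Phi$ is determined by the others. Thus \eqref{compare} applies with $g'=g$, $d'=d-1$ and $m=\rho+1$. It gives $0 \leq -1+(\rho+1)/(r+1)$, that is, $\rho \geq r$.

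Finally, suppose that (iii) fails, and apply Theorem \ref{inverse} to $f-g$. On each of the resulting cells $V$ put $\psi := \operatorname{Re}\big(\omega_Ve_F(-\phi_V)\big)$, where $|\omega_V|=1$. Since $f-g$ is real, the constants $\omega_V$ can be chosen so that $\E_W(f-g)\psi \geq 1/K$. Put $g' := g+\psi/K$. As $|\psi| \leq 1$, we have
\[ \E_W\big((f-g)^2-(f-g')^2\big) = \frac2K\E_W(f-g)\psi-\frac1{K^2}\E_W\psi^2 \geq \frac1{K^2}. \]
Now \eqref{compare}, with $d'=d+1$ and $m=K \leq r$, gives $\eta/K^2 \leq 2/D$. This contradicts the definition of $D$.
\end{proof}

\section{High-rank quadratic maps}\label{rank-sec}

It remains to show that a function of a high-rank quadratic map has many progressions. The values of the map at the first three points of a progression are almost independent, and they determine its value at the fourth.

\begin{lemma}\label{count}
Let $\Phi : W \to F^d$ be a quadratic map of rank at least $r$, let $G : F^d \to [0,1]$, and put $g := G\circ\Phi$ and $\theta := p^{3d-r/4}$. Then
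\[ T_W(g) \geq (\E_Wg)^4-5\theta. \]
\end{lemma}

\begin{proof}
If $\phi$ is a quadratic, then $x \mapsto \phi(x+k)-\phi(x)$ is affine-linear, and is constant exactly when $k \in \ker B_\phi$. Hence $\|e_F(\phi)\|_{U^2(W)}^4=p^{-\rank\phi}$. By Lemma \ref{gvn} with $s=2$, it follows that
\[ \Big|\E_{x \in W,\,h \in \dot W}\prod_{j=0}^2e_F\big(\xi_j\cdot\Phi(x+jh)\big)\Big| \leq p^{-r/4} \]
whenever $\xi_0,\xi_1,\xi_2 \in F^d$ are not all zero. Any $H : (F^d)^3 \to [0,1]$ is its mean plus a combination of fewer than $p^{3d}$ non-trivial characters, with coefficients of modulus at most 1. Therefore
\begin{equation}\label{equi}
\big|\E_{x,h}H\big(\Phi(x),\Phi(x+h),\Phi(x+2h)\big)-\E_{u,v,w \in F^d}H(u,v,w)\big| \leq \theta.
\end{equation}

Take $H(u,v,w) := G(u)G(v)G(w)G(u-3v+3w)$. The first average in \eqref{equi} is then $T_W(g)$, because
\[ \Phi(x+3h) = \Phi(x)-3\Phi(x+h)+3\Phi(x+2h). \]
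After the substitution $u=z+3v$, the second is
\begin{equation}\label{positive}
\E_z\big(\E_vG(v)G(z+3v)\big)^2 \geq \big(\E_{z,v}G(v)G(z+3v)\big)^2 = (\E_{F^d}G)^4.
\end{equation}
So $T_W(g) \geq (\E_{F^d}G)^4-\theta$. Taking instead $H(u,v,w) := G(u)$ in \eqref{equi} gives $|\E_Wg-\E_{F^d}G| \leq \theta$. The lemma follows, since $t \mapsto t^4$ is 4-Lipschitz on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{kvn} to $f := 1_A$ with $\eta := \eps/17$ and $r := 16D$, and write $g := G\circ\Phi$. Then
\[ \codim W \leq 17D^2 = 153K^4\eta^{-2} \ll \eps^{-2^{18}-2}. \]
In Lemma \ref{count} we have $\theta \leq p^{-D} \leq 1/D \leq \eta$. By (i), (iii) and \eqref{control} we have $\E_Wg \geq \alpha-2\eta$. Using \eqref{control} once more, we conclude that
\[ T_W(1_A) \geq T_W(g)-4\eta \geq (\E_Wg)^4-9\eta \geq \alpha^4-17\eta = \alpha^4-\eps. \]
Multiplying by $|W|^2$ gives the theorem.
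\end{proof}

\begin{thebibliography}{99}

\bibitem{bhk} V.~Bergelson, B.~Host and B.~Kra, \emph{Multiple recurrence and nilsequences} (with an appendix by I.~Ruzsa), Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{eg} J.~S.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

\bibitem{gowers} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{montreal} B.~Green, \emph{Montreal lecture notes on quadratic Fourier analysis}, arXiv:math/0604089.

\bibitem{gt-inverse} B.~Green and T.~Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. \textbf{51} (2008), 73--153.

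\bibitem{gt-I} B.~Green and T.~Tao, \emph{New bounds for Szemer\'edi's theorem, I: Progressions of length 4 in finite field geometries}, Proc. Lond. Math. Soc. \textbf{98} (2009), 365--392.

\bibitem{gt-Ia} B.~Green and T.~Tao, \emph{New bounds for Szemer\'edi's theorem, Ia: Progressions of length 4 in finite field geometries revisited}, arXiv:1205.1330.

\bibitem{gt-III} B.~Green and T.~Tao, \emph{New bounds for Szemer\'edi's theorem, III: A polylogarithmic bound for $r_4(N)$}, Mathematika \textbf{63} (2017), 944--1040.

\bibitem{prendiville} S.~Prendiville, \emph{An inverse theorem for the Gowers $U^3$-norm relative to quadratic level sets}, arXiv:2409.07962.

\bibitem{ttv} L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{Regularity, boosting, and efficiently simulating every high-entropy distribution}, Proc. 24th IEEE Conference on Computational Complexity (2009), 126--136.

\end{thebibliography}

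\end{document}
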